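\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\D}{\partial}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\tint}{{\textstyle\int}}

\begin{document}

\title{Casimirs and the localization of semisimple Poisson pencils}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Poisson pencil, weakly non-local operator, Casimir, Miura
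  transformation, reciprocal transformation}
\subjclass[2020]{37K06, 37K10, 37K25}

\begin{abstract}
  We give a short elementary proof of a theorem of Lorenzoni, Shadrin and
  Vitolo: every deformation of localizable shape of a localizable semisimple
  Poisson pencil of hydrodynamic type can be made local, and the
  Miura-reciprocal classes of these deformations correspond bijectively to the
  Miura classes of local ones.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The programme of Dubrovin and Zhang \cite{DZ01} seeks to classify dispersive
deformations of Poisson pencils of hydrodynamic type up to Miura
transformations, which change only the dependent variables. If one also allows
reciprocal transformations of the independent variable, local Poisson
structures acquire non-local tails \cite{FP03,LZ11}, so both the group and the
set of deformations grow.

Lorenzoni, Shadrin and Vitolo \cite{LSV24} proved that for a local semisimple
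leading term the set of orbits nevertheless stays the same. Their proof
classifies the non-local deformations by means of bi-Hamiltonian cohomology and
compares the answer with the local classification. In this paper we prove their
theorem directly, without classifying anything. The following Subsections fix
the setting and explain how the argument is related to earlier work.

\subsection{The transformation groups}

Let $u^1,\dots,u^N$ be coordinates on a domain $U\subset\mathbb{R}^N$. As in
\cite{LZ11} and \cite{CKS18}, on which \cite{LSV24} is built, $U$ is
contractible. Write $u^{i,s}=\D_x^su^i$ and $\D_{i,s}=\D/\D u^{i,s}$. Let
$\cA_d$ be the space of polynomials in the $u^{i,s}$, $s\geq1$, with
coefficients in $C^\infty(U)$, that are homogeneous of degree $d$ for
$\deg u^{i,s}=s$, and let $\cA=\prod_{d\geq0}\cA_d$. The dispersion parameter
$\epsilon$ only records the degree, so we omit it.

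The space of functionals $F=\int f\,dx$ is $\cF=\cA/\D_x\cA$, with the induced
grading. Constants are not factored out, so $\int dx\neq0$. We use the
variational derivative $\delta_iF=\sum_s(-\D_x)^s\D_{i,s}f$ and the
linearization $(\ell_X)^i_j=\sum_s(\D_{j,s}X^i)\D_x^s$ of $X\in\cA^N$. A star
denotes the formal adjoint. A vector field $X\in\cA^N$ acts on functionals by
$X(F)=\int X\cdot\delta F\,dx$. We need three classical facts of the formal
calculus of variations (see \cite[Section 5.4]{Olv93},
\cite[Section 2.1]{LZ11}; the first two come from the homotopy formula for a
contraction of $U$):
\begin{itemize}
\item[(V1)] if $F\in\cF_{\geq1}$ and $\delta F=0$, then $F=0$;
\item[(V2)] if $\psi\in\cA_d^N$ and $\ell_\psi=\ell_\psi^*$, then
  $\psi=\delta H$ for some $H\in\cF_d$;
\item[(V3)] if $\int fg\,dx=0$ for all $g\in\cA$, then $f=0$.
\end{itemize}

\begin{definition}
  The \emph{Miura-reciprocal group} $\cR$ consists of the transformations
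  \begin{equation}\label{eq:MR}
    dy=B\,dx,\qquad w^i=Q^i,\qquad B,Q^i\in\cA,
  \end{equation}
  whose parts of degree zero are a nowhere vanishing function $B_0(u)$ and a
  change of coordinates $Q_0(u)$. The subgroup $\cR_{II}$ of transformations of
  the \emph{2nd kind} is defined by $B_0=1$, $Q_0=u$. The group
  $\cG_{II}\subset\cR_{II}$ of \emph{Miura transformations of the 2nd kind} is
  defined by the further condition $B=1$.
\end{definition}

A transformation \eqref{eq:MR} identifies the functionals in the new and the
old variables through $\D_y=B^{-1}\D_x$, $w^{i,s}=\D_y^sQ^i$ and
$\int f\,dy=\int fB\,dx$. This identification preserves each subspace
$\cF_{\geq k}$.

\subsection{Poisson structures of localizable shape}\label{sec:shape}

An operator \emph{of localizable shape} is
\begin{equation}\label{eq:shape}
  P^{ij}=L^{ij}+u^i_x\D_x^{-1}V^j+V^i\D_x^{-1}u^j_x .
\end{equation}
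Here $L$ is a skew-adjoint matrix differential operator and $V$ is a vector
field, and both are formal sums of homogeneous terms of degrees $\geq1$, with
$\deg\D_x=1$. We call $V$ the \emph{tail} of $P$, and we call $P$ \emph{local}
if $V=0$. The terms of degree $1$ in $L$ and $V$ form the \emph{leading term}
of $P$. The coefficient $g^{ij}(u)$ of $\D_x$ in the leading term is its
\emph{metric}.

To give a meaning to $\D_x^{-1}$, put
$e(F)=f-\sum_i\sum_{s\geq1,\,r\geq0}u^{i,s}(-\D_x)^r\D_{i,s+r}f$ for
$F=\int f\,dx$. Up to sign this is the energy of the Lagrangian $f$. The map
$e\colon\cF\to\cA$ preserves degrees, and
\begin{equation}\label{eq:energy}
  \D_xe(F)=u_x\cdot\delta F,\qquad e(\tint dx)=1 .
\end{equation}
The bracket of the operator \eqref{eq:shape} is
\begin{equation}\label{eq:bracket}
  \{F,G\}_P=\int\Big(\delta F\cdot L\,\delta G+e(G)\,V\cdot\delta F
  -e(F)\,V\cdot\delta G\Big)\,dx .
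\end{equation}

We work in the framework of Liu and Zhang \cite[Section 2]{LZ11}, as does
\cite[Section 4]{LSV24}. In it an operator \eqref{eq:shape} is determined by
its bracket, and it is \emph{Poisson} (its Schouten bracket with itself
vanishes) exactly when \eqref{eq:bracket} satisfies the Jacobi identity. The
group $\cR$ acts by rewriting the same bracket in the new variables.

\begin{definition}
  A \emph{pencil} is a pair $(P_1,P_2)$ of operators \eqref{eq:shape} all of
  whose linear combinations are Poisson. The leading terms then also form a
  pencil. It is \emph{semisimple} if near every point of $U$ there are
  \emph{canonical coordinates}, in which the two metrics are
  \begin{equation}\label{eq:canonical}
    g_1^{ij}=f^i\delta^{ij},\qquad g_2^{ij}=u^if^i\delta^{ij},
    \qquad f^i\neq0,\qquad u^i\neq u^j\ \text{ for } i\neq j .
  \end{equation}
\end{definition}

For the relation to the definition by the roots of $\det(g_2-\lambda g_1)$, see
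\cite{Fer01,DLZ06}. Up to a change of coordinates, \eqref{eq:MR} multiplies
both metrics by $B_0^2$ \cite{FP03}, so it preserves semisimplicity.

\subsection{Localizability}

For a single Poisson structure with a non-degenerate metric, localizability was
established by Ferapontov and Pavlov \cite{FP03} in degree $1$ for $N\geq3$,
and by Liu and Zhang \cite{LZ11} in general. For pencils it is
\cite[Theorem 4.1]{LSV24}, and the bijection between the two sets of orbits is
\cite[Corollary 4.10]{LSV24}. We prove these two statements as
Theorems~\ref{thm:main} and~\ref{thm:orbits}.

The only earlier proof known to us is the one in \cite{LSV24}. It computes the
second and third bi-Hamiltonian cohomology of non-local multivectors, starting
from the spectral sequence calculations of \cite{CPS18,CKS18}. It then uses the
classification of local deformations by central invariants, including their
existence, and the invariance of central invariants under reciprocal
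transformations \cite{LZ11}. None of these results enters our proof, which has
three steps.
\begin{enumerate}
\item The tail is the Hamiltonian vector field of $\int dx$. So one localizes
  $P_1$ by deforming $\int dx$ into a Casimir $\int B\,dx$ and putting
  $dy=B\,dx$.
\item After that $P_2$ is \emph{automatically} local. The lowest term of its
  tail would be a common symmetry of the two leading terms of degree $\geq2$,
  and a look at the poles in the parameter of the pencil shows that there are
  none.
\item A transformation of the 2nd kind between local structures has the form
  $y=x+h$. By Taylor's formula it acts as a Miura transformation.
\end{enumerate}

Section~\ref{sec:action} and step (1) are essentially contained in \cite{LZ11}.
The two lemmas of Section~\ref{sec:symmetries} are also known as statements.
They express the vanishing in degrees $\geq2$ of the first Poisson cohomology
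\cite{Get02,DMS05,DZ01} and of the first bi-Hamiltonian cohomology
(\cite{LZ05,DLZ06}; see also \cite[Theorem 2.14]{CKS18}). We prove all of them
here. Our contribution is the reduction in step (2), the short proof of the
second lemma by poles, and the direct argument in step (3). A statement close
to step (3) is deduced from central invariants in \cite[Section 3.5]{LZ11}.

\section{The action on brackets and the non-local tail}\label{sec:action}

In this Section we recall why $\cR$ preserves the localizable shape, and we
read off the tail of an operator from its bracket.

\subsection{Change of variables}

A tilde marks objects in the variables $(y,w)$.

\begin{lemma}\label{lem:action}
  A transformation \eqref{eq:MR} takes the bracket of an operator $P$ of
  localizable shape to the bracket of an operator $\tilde P$ of localizable
  shape. The terms of degree $\leq n$ of $\tilde P$ depend only on the terms of
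  degree $\leq n$ of $P$ and of degree $<n$ of $B$ and $Q$. In particular,
  $\cR_{II}$ preserves leading terms.
\end{lemma}

\begin{proof}
  For $X\in\cA^N$ and $a\in\cA$, the infinitesimal variation $u\mapsto u+tX$,
  $dx\mapsto(1+ta)\,dx$ is described by the derivation $D$ of $\cA$ with
  $Du^i=X^i$ and $[\D_x,D]=a\D_x$. Explicitly,
  $Du^{i,s}=\D_x^sX^i-\sum_{r=0}^{s-1}\D_x^r(au^{i,s-r})$. Integration by parts
  shows that the variation of $F=\int f\,dx$ is
  \[
    \int(Df+af)\,dx=\int\big(X\cdot\delta F+a\,e(F)\big)\,dx .
  \]
  In the variables $(y,w)$ the same derivation and the same variation of $F$
  correspond to $\tilde X=DQ$ and $\tilde a=a+B^{-1}DB$. Thus
  $(\tilde X,\tilde a)=M(X,a)$ for a matrix differential operator $M$, and (V3)
  gives
  \[
    \big(\delta F,\,e(F)\big)=M^*\big(B\,\tilde\delta F,\,B\,\tilde e(F)\big).
  \]
  Substitute this into \eqref{eq:bracket}, pass to $\D_y$ and $dy$, and
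  eliminate the derivatives of $\tilde e$ by \eqref{eq:energy}. In the terms
  with exactly one factor $\tilde e$, move $\D_y$ off the variational
  derivative by parts and eliminate again. Finally, skew-symmetrize in $F$ and
  $G$. This leaves the bracket unchanged and removes the term with
  $\tilde e(F)\tilde e(G)$, so the result has the form \eqref{eq:bracket}. All
  these operations respect degrees, which gives the second claim.
\end{proof}

\subsection{The tail as a Hamiltonian vector field}

Putting $G=\int dx$ in \eqref{eq:bracket}, we get
\begin{equation}\label{eq:tail}
  \{F,\tint dx\}_P=V(F).
\end{equation}
Hence $\int dx$ is a Casimir of every local operator. By the next lemma,
\eqref{eq:tail} determines all terms of $V$ of degree $\geq2$.

\begin{lemma}\label{lem:faithful}
  If $X\in\cA_d^N$, $d\geq2$, and $X(F)=0$ for all $F\in\cF_0$, then $X=0$.
\end{lemma}

\begin{proof}
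  Fix $i$. Taking $F=\int\exp(tu^i)\,dx$, we see that $X^i\exp(tu^i)$ is a
  total derivative for every real $t\neq0$. Let $m$ be the highest order of a
  derivative occurring in $X^i$. Applying $\delta_j$, we get
  \[
    t\,\delta^i_jX^i+\sum_{s=0}^m(-\D_x-tu^i_x)^s\,\D_{j,s}X^i=0 .
  \]
  If $m\geq2$, the coefficient of $t^m$ gives $\D_{j,m}X^i=0$ for all $j$, a
  contradiction. So $X^i\exp(tu^i)$ is a total derivative that depends only on
  $u$ and $u_x$. It is therefore the derivative of a function of $u$ and lies
  in $\cA_1$. Since $d\geq2$, it is zero.
\end{proof}

For a local operator $K$, the Lie derivative along a vector field $X$ is
\[
  \cL_XK=D_X(K)-\ell_X\circ K-K\circ\ell_X^*,
\]
where $D_X=\sum_{i,s}(\D_x^sX^i)\D_{i,s}$ acts on the coefficients of $K$.
Since $\delta(X(F))=(D_X+\ell_X^*)\,\delta F$, its bracket is
\begin{equation}\label{eq:Lie}
  \{F,G\}_{\cL_XK}=X(\{F,G\}_K)-\{X(F),G\}_K-\{F,X(G)\}_K .
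\end{equation}
We call $X$ a \emph{symmetry} of $K$ if $\cL_XK=0$. This condition is
independent of the coordinates and can be restricted to subdomains of $U$.

\begin{lemma}\label{lem:tail}
  Let $P$ be a Poisson operator with a local leading term $K$ and a tail
  $V\neq0$. Then the lowest non-zero homogeneous term $X$ of $V$ has degree
  $d\geq2$ and is a symmetry of $K$.
\end{lemma}

\begin{proof}
  We have $d\geq2$ because $K$ is local. By \eqref{eq:tail}, the Jacobi
  identity for $F$, $G$ and $\int dx$ reads
  \[
    V(\{F,G\}_P)=\{V(F),G\}_P+\{F,V(G)\}_P .
  \]
  For homogeneous $F$ and $G$, its part of degree $\deg F+\deg G+d+1$ says that
  \eqref{eq:Lie} vanishes. Hence $\cL_XK=0$.
\end{proof}

\section{Symmetries of local structures of hydrodynamic type}
\label{sec:symmetries}

This Section concerns leading terms only. We show that a symmetry of degree
$\geq2$ of one structure is Hamiltonian, and that a semisimple pencil has no
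such symmetries.

\subsection{A single structure}

\begin{lemma}\label{lem:one}
  Let $K$ be a local Poisson operator of degree $1$ with a non-degenerate
  metric, and let $d\geq2$. Then $K$ is injective on $\cA_{d-1}^N$, and every
  symmetry $X\in\cA_d^N$ of $K$ equals $K\delta H$ for some $H\in\cF_{d-1}$.
\end{lemma}

\begin{proof}
  By the theorem of Dubrovin and Novikov \cite{DN83}, $U$ is covered by
  coordinate balls on which $K=\eta\D_x$ with a constant invertible symmetric
  matrix $\eta$. Injectivity follows, because $\ker\D_x=\mathbb{R}$.

  On such a ball the symmetry condition is
  $\ell_X\circ K+K\circ\ell_X^*=0$. Applying it to a constant covector $c$, we
  find that $K$ annihilates $\ell_X^*(c)=\delta\int c\cdot X\,dx$. By
  injectivity and (V1), all components of $X$ are total derivatives, that is,
  $X=K\psi$ with $\psi$ of degree $d-1$. Now $\ell_X=K\circ\ell_\psi$, and the
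  symmetry condition becomes $K\circ(\ell_\psi-\ell_\psi^*)\circ K=0$. So
  $\ell_\psi=\ell_\psi^*$, a condition that does not depend on the coordinates.
  By injectivity the covectors $\psi$ agree on overlaps, and (V2) on $U$ gives
  $H$.
\end{proof}

\subsection{A semisimple pencil}

\begin{lemma}\label{lem:two}
  Let $(K_1,K_2)$ be a semisimple pencil of local operators of degree $1$. If
  $X\in\cA_d^N$, $d\geq2$, is a symmetry of $K_\lambda=K_2-\lambda K_1$ for all
  $\lambda\in\mathbb{R}$, then $X=0$.
\end{lemma}

\begin{proof}
  The claim is local, so we may assume that $U$ is a ball in canonical
  coordinates. Put $z_i=u^i-\lambda$. With no summation over repeated indices,
  \begin{equation}\label{eq:Klambda}
    K_\lambda^{jk}=\delta^{jk}z_jf^j\D_x+\Gamma^{jk},\qquad
    \Gamma^{jk}\in\cA_1+\lambda\cA_1,\qquad
    \Gamma^{jj}=\tfrac12\D_x(z_jf^j),
  \end{equation}
  where the last equality follows from skew-adjointness. For all large
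  $\lambda$ the metric of $K_\lambda$ is non-degenerate on $U$, so
  Lemma~\ref{lem:one} gives $\psi=\psi(\lambda)\in\cA_{d-1}^N$ with
  \begin{equation}\label{eq:psi}
    K_\lambda\psi=X .
  \end{equation}

  First we show that $\psi$ is rational in $\lambda$. The ring
  $\cB=\cA[z_1^{-1},\dots,z_N^{-1}]$ is stable under $\D_x$ and all $\D_{k,s}$,
  and it contains $\lambda/z_j=u^j/z_j-1$. Dividing the $j$-th row of
  \eqref{eq:psi} by $z_jf^j$, we obtain $(\D_x+A)\psi=Y$, where $A$ and $Y$
  have entries in $\cB$ and $A$ depends only on $u$, $u_x$ and $\lambda$. Since
  $[\D_{k,s+1},\D_x]=\D_{k,s}$, it follows that
  \[
    \D_{k,s}\psi=\D_{k,s+1}Y-(\D_x+A)\,\D_{k,s+1}\psi,\qquad s\geq1 .
  \]
  We have $\D_{k,s}\psi=0$ for $s\geq d$, so descending induction gives
  $\D_{k,s}\psi\in\cB^N$ for all $s\geq1$. Euler's identity
  $(d-1)\psi=\sum_{k,s}s\,u^{k,s}\D_{k,s}\psi$ now shows that $\psi\in\cB^N$.
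  The differences $z_i-z_j=u^i-u^j$, $i\neq j$, are invertible in $\cA$, so
  $\psi$ has a finite expansion in partial fractions,
  \[
    \psi=\psi_\infty+\sum_{i=1}^N\sum_{m\geq1}\frac{\psi_{i,m}}{z_i^m},
    \qquad \psi_\infty,\ \psi_{i,m}\in\cA_{d-1}^N .
  \]
  Thus \eqref{eq:psi} is an identity between rational functions of $\lambda$,
  and its right-hand side has no poles.

  Next we show that $\psi$ has no poles either. Suppose that it has a pole of
  order $m\geq1$ at $\lambda=u^i$, with leading coefficient
  $\psi_{i,m}=(a_1,\dots,a_N)\neq0$. For $j\neq i$, the coefficient of
  $z_i^{-m-1}$ in the $j$-th row of \eqref{eq:psi} gives
  \[
    -m\,(u^j-u^i)f^ju^i_x\,a_j=0,
  \]
  so $a_j=0$. In the $i$-th row only the diagonal entry of \eqref{eq:Klambda}
  then contributes to the coefficient of $z_i^{-m}$, and we get
  \[
    \big(\tfrac12-m\big)f^iu^i_x\,a_i=0 .
  \]
  Since $m$ is an integer, $a_i=0$ as well, a contradiction.

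  Hence $\psi$ does not depend on $\lambda$. The coefficient of $\lambda$ in
  \eqref{eq:psi} gives $K_1\psi=0$, so $\psi=0$ by Lemma~\ref{lem:one}, and
  $X=0$.
\end{proof}

\begin{remark}
  The number $\frac12$ reflects the square-root branching of the flat
  coordinates of $g_2-\lambda g_1$ at $\lambda=u^i$, which is familiar from
  Frobenius manifolds \cite{Dub96}. The non-vanishing of half-integer factors
  is also used in the computations of \cite[Section 4]{LZ05}.
\end{remark}

\section{Pencils of localizable shape}\label{sec:pencils}

In this Section we prove the theorem of Lorenzoni, Shadrin and Vitolo,
beginning with the existence of a local representative.

\begin{theorem}\label{thm:main}
  Let $(P_1,P_2)$ be a pencil of operators of localizable shape. Suppose that
  the leading terms form a semisimple pencil and that some element of $\cR$
  makes both leading terms local. Then some element of $\cR$ makes both $P_1$
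  and $P_2$ local. If the leading terms are already local, this element can be
  chosen in $\cR_{II}$ and of the form $dy=B\,dx$, $w=u$.
\end{theorem}

We treat the two operators one after the other.

\subsection{Localization}

\begin{proposition}\label{prop:first}
  Let $P$ be a Poisson operator whose leading term $K$ is local and has a
  non-degenerate metric. Then a transformation $dy=B\,dx$, $w=u$ with $B_0=1$
  makes $P$ local.
\end{proposition}

\begin{proof}
  Suppose that the tail is non-zero, and let $X\in\cA_d^N$ be its lowest term.
  By Lemmas~\ref{lem:tail} and~\ref{lem:one}, $d\geq2$ and $X=K\delta H$ with
  $H=\int h\,dx$, $h\in\cA_{d-1}$. Put $dy=(1-h)\,dx$. By \eqref{eq:tail}, the
  new tail $\tilde V$ satisfies, for every $F\in\cF$,
  \[
    \tilde V(F)=\{F,\tint dy\}_P=V(F)-\{F,H\}_P
    \equiv\int(X-K\delta H)\cdot\delta F\,dx=0 \pmod{\cF_{\geq d+1}} .
  \]
  By Lemma~\ref{lem:faithful} in the new variables, $\tilde V$ has no terms of
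  degrees $2,\dots,d$. It has no term of degree $1$, because the leading term
  of the operator is still $K$.

  Now iterate. The lowest degree of the tail increases at every step, and the
  step that removes degree $d$ changes the accumulated factor $B$ only in
  degrees $\geq d-1$. So $B$ stabilizes in each degree. By
  Lemma~\ref{lem:action}, the limit transformation produces an operator with
  zero tail.
\end{proof}

\begin{proposition}\label{prop:second}
  Let $(P_1,P_2)$ be a pencil whose leading terms $(K_1,K_2)$ are local and
  form a semisimple pencil. If $P_1$ is local, then so is $P_2$.
\end{proposition}

\begin{proof}
  All the Poisson operators $P_2-\lambda P_1$ have the same tail $V$. If
  $V\neq0$, then by Lemma~\ref{lem:tail} its lowest term is a non-zero symmetry
  of degree $\geq2$ of every $K_2-\lambda K_1$. This contradicts
  Lemma~\ref{lem:two}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
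  Apply the transformation that localizes the leading terms. By
  Lemma~\ref{lem:action}, the new pencil has local leading terms, and they are
  still semisimple. Make $P_1$ local by Proposition~\ref{prop:first}. This does
  not change the leading terms, so $P_2$ becomes local by
  Proposition~\ref{prop:second}.
\end{proof}

\subsection{Comparison of the two classifications}

Fix a semisimple pencil $(K_1,K_2)$ of local operators of degree $1$. Let
$T^{nl}$ be the set of all pencils of localizable shape with these leading
terms, and let $T^{loc}\subset T^{nl}$ be the subset of local pencils.

\begin{theorem}\label{thm:orbits}
  The inclusion induces a bijection $T^{loc}/\cG_{II}\to T^{nl}/\cR_{II}$.
\end{theorem}

\begin{proof}
  Surjectivity is Theorem~\ref{thm:main}. For injectivity, let
  $\Phi\in\cR_{II}$, given by \eqref{eq:MR}, take $(P_1,P_2)\in T^{loc}$ to a
  local pencil. We construct an element of $\cG_{II}$ that acts in the same way
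  as $\Phi$.

  By \eqref{eq:tail}, both $\int dx$ and $\int dy$ are Casimirs of $P_1$, and
  hence so is $\int(B-1)\,dx\in\cF_{\geq1}$. Suppose that this functional has a
  lowest non-zero term $H$. Then $\{F,H\}_{K_1}=0$ for all $F\in\cF_0$.
  Lemma~\ref{lem:faithful} gives $K_1\delta H=0$, Lemma~\ref{lem:one} gives
  $\delta H=0$, and (V1) gives $H=0$, a contradiction. Therefore $B=1+\D_xh$
  for some $h\in\cA$.

  Consider the operator of the shift $x\mapsto x+h$,
  \[
    S=\sum_{n\geq0}\frac{h^n}{n!}\,\D_x^n\colon\cA\to\cA .
  \]
  Its $n$-th term raises degrees by at least $n$, so $S$ is well defined and
  invertible. By Taylor's formula it commutes with substitution into
  differential polynomials. The Leibniz rule gives
  \begin{equation}\label{eq:Taylor}
    \D_x(Sf)=B\,S(\D_xf),\qquad
    B\,Sf=f+\D_x\sum_{n\geq0}\frac{h^{n+1}}{(n+1)!}\,\D_x^nf .
  \end{equation}
  Put $v^i=S^{-1}Q^i$. Its part of degree zero is $u^i$, so $u\mapsto v$ is an
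  element of $\cG_{II}$. The first identity in \eqref{eq:Taylor} says that
  $\D_y\circ S=S\circ\D_x$, whence $w^{i,s}=S(\D_x^sv^i)$. By the second
  identity, for every differential polynomial $f$,
  \[
    \int f(w,w_y,\dots)\,dy=\int B\,S\big(f(v,v_x,\dots)\big)\,dx
    =\int f(v,v_x,\dots)\,dx .
  \]
  So $\Phi$ and the Miura transformation $u\mapsto v$ induce the same
  identification of functionals, and hence they act in the same way on all
  brackets.
\end{proof}

\begin{remark}
  Let $U$ be convex in canonical coordinates. The central invariants identify
  $T^{loc}/\cG_{II}$ with the set of $N$-tuples of smooth functions
  $c_1(u^1),\dots,c_N(u^N)$ \cite{LZ05,DLZ06,CPS18}.
  Theorem~\ref{thm:orbits} transfers this parametrization to $T^{nl}/\cR_{II}$.
  Thus \cite[Corollary 4.7]{LSV24}, a step in the original proof, is here a
  consequence of the theorem.
\end{remark}

\begin{remark}
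  Canonical coordinates were used only in Lemma~\ref{lem:two}, whose conclusion
  extends by continuity. So Theorems~\ref{thm:main} and~\ref{thm:orbits} remain
  true if $g_1$ is non-degenerate on $U$ and the leading pencil is semisimple
  only on a dense open subset.
\end{remark}

\end{document}
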